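\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbb G}
\newcommand{\dH}{\Delta_H}
\newcommand{\cL}{\mathscr L}
\newcommand{\cV}{\mathscr V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Strong unique continuation for almost every potential]{Strong unique continuation on Carnot groups for almost every potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
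We prove that, on every Carnot group, the equation $-\dH u=Vu$ has the strong unique continuation property for almost every potential. If a suitable smooth random function, as small as one wishes, is added to any locally bounded potential, then almost surely all nontrivial local solutions satisfy a doubling inequality and vanish to finite order at every point. No discrepancy condition is imposed. It follows that the smooth potentials for which strong unique continuation fails, such as those of Bahouri, form a set which is both meagre and shy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is unique continuation for the equation
\begin{equation}\label{eq}
-\dH u=Vu,\qquad \dH=X_1^2+\dots+X_m^2,
\end{equation}
where $\dH$ is a sub-Laplacian on a Carnot group $\bG$ of arbitrary step and of homogeneous dimension $Q\ge3$. Potentials and solutions may be complex-valued. We say that $V$ has the \emph{strong unique continuation property} (sucp) if every solution of \eqref{eq} in a connected open set which vanishes to infinite order at one point is identically zero. We show that almost every potential has this property.

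In $\mathbb R^n$ every bounded potential has the sucp. This can be proved by Carleman estimates \cite{C,A,JK} or by the frequency function \cite{GL}. The subelliptic picture is very different. When $V$ is real-analytic, Bony \cite{Bo} showed that a nontrivial solution cannot vanish on an open set; see \cite{LL} for quantitative versions. Bahouri \cite{Bah} discovered that even this weak property is false for certain smooth potentials, already on the first Heisenberg group. No theorem can therefore cover all smooth $V$.

The positive results on the sucp have since followed two lines. In the first, $\dH$ is replaced by a Baouendi--Grushin operator $\Delta_z+|z|^{2\gamma}\Delta_t$. This line begins with Garofalo \cite{G} and Garofalo--Shen \cite{GS}. It includes the Carleman estimates of Banerjee, Garofalo and Manna \cite{BGM}, which were the starting point of the present work, and their recent application to bounded potentials in \cite{BG}. A key fact in that setting is the identity $\langle Xu,X\rho\rangle=\rho^{-1}Zu\,|X\rho|^2$, where $\rho$ is the gauge and $Z$ generates the dilations. This identity fails on the Heisenberg group. In the second line one keeps the group, but assumes that the error in the identity, called the \emph{discrepancy}, is small for the solution under study. This approach was introduced by Garofalo and Lanconelli \cite{GLan} and developed in \cite{GR,B,AK}.

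Without a hypothesis on the solution, the sucp is available when solutions are analytic, as they are for analytic potentials on M\'etivier groups. On a general Carnot group harmonic functions need not be analytic, and Garofalo and Rotz \cite{GR} raised the question of the sucp, and of the doubling inequality, already for $V=0$. We know of no earlier result which provides, on every Carnot group, even one potential with the sucp.

We now describe our perturbations, referring to Section \ref{S:pre} for the notation. For $k\ge1$ let $\Lambda_k$ be a maximal $2^{-k}$-separated subset of $\bG$. Fix a nonzero $\vf\in C_0^\infty(B_{1/2})$ with $0\le\vf\le1$, and let $\vf_{k,z}(x)=\vf(\delta_{2^k}(z^{-1}x))$. Given $V_0\in L^\infty_{loc}(\bG)$, we set
\begin{equation}\label{W}
V_\omega=V_0+W_\omega,\qquad W_\omega=\sum_{k\ge1}a_k\sum_{z\in\Lambda_k}\omega_{k,z}\,\vf_{k,z},
\end{equation}
where the $\omega_{k,z}$ are independent and uniformly distributed in $[-1,1]$. On the amplitudes we assume throughout that
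\begin{equation}\label{amp}
a_k>0,\qquad \sum_k a_k<\infty,\qquad \log(1/a_k)=O(k\kappa_k).
\end{equation}
Here $\kappa_k\to\infty$ is a slowly increasing sequence, depending only on $\dH$, which is fixed in \eqref{kappa} below. For any $\epsilon,\sigma>0$ one can take $a_k=\epsilon2^{-\sigma k}$. The choice $a_k=\epsilon e^{-k\kappa_k}$ is also allowed. Then $W_\omega$ is smooth, and it tends to zero in $C^\infty$ as $\epsilon\to0$, uniformly in $\omega$.

Our first result is a three-ball inequality with almost no loss in the exponent. It takes the place of a Carleman estimate. Its smallness hypothesis can always be arranged by a dilation.

\begin{thrm}\label{T:three}
There is $c_0>0$ such that, if $\|V_0\|_{L^\infty(B_4)}+\sum a_k\le c_0$, then the following holds almost surely. For every $0<\ve\le1/10$ there exists $r_0>0$ such that, for all solutions of $-\dH u=V_\omega u$ in $B_4$ with $|u|\le1$, all $x\in B_2$, $r\le r_0$ and $S\ge\log^{3/2}(1/r)$,
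\[
\sup_{B(x,r)}|u|\ge e^{1-S}\quad\Longrightarrow\quad\sup_{B(x,r/2)}|u|\ge e^{1-S'},\qquad\text{where}\quad S'=e^{\ve}S^{1+\ve/\log(1/r)}.
\]
\end{thrm}

By iteration, Theorem \ref{T:three} shows that a nontrivial solution cannot decay at a point like $\exp(-r^{-\ve})$, for any $\ve>0$. A second argument excludes the remaining rates and gives our main result.

\begin{thrm}\label{T:main}
Let $V_0\in L^\infty_{loc}(\bG)$. Almost surely, $V_\omega$ has the strong unique continuation property. Moreover, if $u\not\equiv0$ solves $-\dH u=V_\omega u$ in a connected open set $U$, then for every compact $F\subset U$ there are $C,r_0>0$ such that
\begin{equation}\label{doub}
\int_{B(x,2r)}|u|^2\le C\int_{B(x,r)}|u|^2,\qquad x\in F,\quad 0<r\le r_0,
\end{equation}
and the zero set of $u$ has measure zero.
\end{thrm}

The exceptional null set does not depend on the open set, on the solution or on the point. The potential $V_0$ is arbitrary, and may be one of Bahouri's. Recall from \cite{HSY} that a Borel subset of a Fr\'echet space is \emph{shy} if some compactly supported probability measure vanishes on all its translates. This is the usual substitute for measure zero in infinite dimensions.

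\begin{cor}\label{C:gen}
The potentials without the sucp form a meagre and shy subset of $C^\infty(\bG)$, both in the real and in the complex case.
\end{cor}

These results do not decide the sucp for any one prescribed potential. In particular, they do not settle the case $V=0$.

The proofs compare two potentials. Suppose that $u'$ is a solution for $V_{\omega'}$, and that $v$ is a compactly supported function which nearly solves the equation for $V_\omega$, except on a set where $u'$ is very small. Then $\int(V_\omega-V_{\omega'})u'v$ is very small. If $p$ independent functions $v$ are available, this pins down $p$ of the random variables, an event of very small probability. The work consists in producing so many $v$ that this probability outweighs the number of places where a solution might be small. For Theorem \ref{T:three} they come from Runge approximation near the points where $|u|$ drops steeply, and a capacity estimate shows that such points are numerous. For Theorem \ref{T:main} they are multipoles placed at the zero of infinite order.

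Several tools are adapted from elsewhere. The probabilistic step is in the spirit of Wegner's estimate \cite{W}. Lemma \ref{L:dim} is a version of the dimension count of Colding--Minicozzi \cite{CM} and Li \cite{Li}. The capacity bound in Lemma \ref{L:geo} is that of Heinonen and Koskela \cite{HK}, and the kernels in Section \ref{S:qu} go back to Bers \cite{Be} and Caffarelli--Friedman \cite{CF}. On lattices, where unique continuation also fails, probabilistic substitutes were found by Ding and Smart \cite{DS} and by Li, Liu and Zhang \cite{LLZ}. Their strategy of playing many random constraints against a space of solutions of small dimension is the closest precedent we know for ours. For a restoration of unique continuation by noise in wave equations, see \cite{LiLu}.

Section \ref{S:pre} contains the deterministic tools, and Theorem \ref{T:three} is proved in Section \ref{S:three}. In Section \ref{S:qu} we bound the possible rates of decay at a point from both sides. Section \ref{S:sucp} contains the proofs of Theorem \ref{T:main} and Corollary \ref{C:gen}.

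\section{Notations and preliminary results}\label{S:pre}

For background on Carnot groups we refer to \cite{BLU}. We use exponential coordinates, of which $x_1,\dots,x_m$ are the horizontal ones, and we denote the dilations by $\delta_\la$. We write $d$ for the Carnot--Carath\'eodory distance, $B(x,r)$ for its open balls, $|x|=d(x,0)$, $B_r=B(0,r)$ and $Xu=(X_1u,\dots,X_mu)$. Haar measure is normalised so that $|B(x,r)|=r^Q$. Unless otherwise stated, the constants $c,C>0$ depend only on $\dH$ and $\vf$. The following facts are classical.
\begin{itemize}
\item[(i)] $\dH$ is hypoelliptic \cite{H}. The operator $-\dH$ has a fundamental solution $\Gamma(y^{-1}x)$, where $\Gamma$ is smooth and positive off the origin and homogeneous of degree $2-Q$. The Sobolev inequality $\|f\|_{2Q/(Q-2)}\le C\|Xf\|_2$ holds \cite{F}.
\item[(ii)] For $1\le q<\infty$ and a ball $B$ of radius $r$, one has the Poincar\'e inequality $\|f-f_B\|_{L^q(B)}\le C_qr\|Xf\|_{L^q(B)}$, where $f_B$ is the mean of $f$ \cite{J}.
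\item[(iii)] A solution of $\dH h=0$ (a \emph{harmonic} function) in a connected open set which vanishes on a nonempty open subset is zero \cite{Bo}.
\end{itemize}

Solutions of \eqref{eq} are $L^2_{loc}$ functions satisfying the equation in the sense of distributions. By (i), they are locally Lipschitz with respect to $d$.

\begin{dfn}
A solution $u$ vanishes to infinite order at $x$ if $\sup_{B(x,r)}|u|=O(r^N)$ as $r\to0$, for every $N$.
\end{dfn}

By \eqref{int} below, it would be equivalent to use $L^2$ norms.

From now until the proof of Theorem \ref{T:main} we work in $\Om=B_4$, under the hypothesis of Theorem \ref{T:three}. We put $V=\one_\Om V_\omega$ and $\cL=\dH+V$, so that $|V|\le c_0\le1$. A \emph{normalised solution} is a solution of $\cL u=0$ in $\Om$ with $|u|\le1$.

We fix $c_0$ so small that the following standard consequences of (i) hold. If $\cL u=f$ in $B(x,2t)$ and $t\le1$, then
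\begin{equation}\label{int}
\sup_{B(x,t)}\big(|u|+t|Xu|\big)\le C\big(t^{-Q/2}\|u\|_{L^2(B(x,2t))}+t^2\|f\|_{L^\infty(B(x,2t))}\big).
\end{equation}
In a ball $B\Subset\Om$, a solution of $\cL u=0$ differs from a harmonic function by at most $Cc_0\sup_B|u|$. The maximum principle thus gives
\begin{equation}\label{max}
\sup_B|u|\le2\max_{\partial B}|u|.
\end{equation}
For bounded $f$ supported in $\Om$, let $w=Gf$ be the solution of $w(x)=\int\Gamma(y^{-1}x)(f+Vw)(y)\,dy$ given by the Neumann series. Then $-\cL Gf=f$, we have $G(-\cL g)=g$ for $g\in C_0^\infty(\Om)$, and
\begin{equation}\label{green}
|Gf|+|XGf|\le C\|f\|_\infty.
\end{equation}
Let $\chi$ be real, Lipschitz and constant near infinity. We test the equation for $w=Gf$ with $\chi^2\bar w$, which is possible since $|w|+|x||Xw|=O(|x|^{2-Q})$ at infinity. Absorbing the potential by the Sobolev inequality, we find
\begin{equation}\label{energy}
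\int|X(\chi w)|^2+\int_\Om|\chi w|^2\le C\int|X\chi|^2|w|^2+C\int\chi^2|f||w|.
\end{equation}

\begin{lemma}\label{L:plateau}
Let $u$ be a normalised solution, $B(x,3\tau)\subset\Om$, $\tau\le1\le S$ and $|u(x)|\ge e^{-S}$. There is $x'$ with $d(x,x')\le\tau$ and $|u(x')|\ge|u(x)|$, such that $|u-u(x')|\le\frac14|u(x')|$ in $B(x',c_1\tau/S)$. Here $c_1\in(0,1)$ depends only on $\dH$.
\end{lemma}

\begin{proof}
Let $x'$ maximise $|u(y)|e^{-Sd(x,y)/\tau}$ on $\overline B(x,2\tau)$. Since $|u|\le1$, we have $d(x,x')\le\tau$. Then $|u|\le e|u(x')|$ in $B(x',\tau/S)$, and we apply \eqref{int}.
\end{proof}

\begin{lemma}[Auerbach]\label{L:auer}
In a $p$-dimensional space of continuous functions on a compact set there are functions $f_1,\dots,f_p$ with $|f_\alpha|\le1$, such that $f_\alpha(\xi_\beta)=\delta_{\alpha\beta}$ for suitable points $\xi_1,\dots,\xi_p$.
\end{lemma}

\begin{proof}
Fix a basis $(g_\alpha)$, choose the points so as to maximise $|\det g_\alpha(\xi_\beta)|$, and use Cramer's rule.
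\end{proof}

The next lemma is a Runge-type statement, proved by the duality argument of Lax and Malgrange.

\begin{lemma}\label{L:runge}
For every integer $K\ge1$ there is $A_K\ge1$ with the following property. If $y_1,\dots,y_K$ satisfy $8\le|y_l|\le12$ and have mutual distances at least $1/K$, then there are $g_1,\dots,g_K\in C_0^\infty(B_{15})$ such that
\[
g_l(y_j)=\delta_{lj},\qquad|g_l|+|\dH g_l|\le A_K,\qquad|\dH g_l|\le K^{-2}\ \text{ outside }B_{1/2}.
\]
\end{lemma}

\begin{proof}
Consider the map $g\mapsto(\dH g,(g(y_j))_j)$ from $C_0^\infty(B_{15})$ to $C(\overline B_{15}\setminus B_{1/2})\times\mathbb R^K$. Suppose that a pair $(\nu,c)$, with $\nu$ a measure, annihilates its range. Then $\dH\nu=-\sum c_j\delta_{y_j}$ in $B_{15}$, with Dirac masses on the right, and $\nu=0$ in $B_{1/2}$. By (i) and (iii), $\nu=0$ in the connected set $B_{15}\setminus\{y_1,\dots,y_K\}$. Since $\nu-\sum c_j\Gamma(y_j^{-1}\cdot)$ is smooth in $B_{15}$ and $\Gamma$ is unbounded, $c=0$.

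By the Hahn--Banach theorem, $\{0\}\times\mathbb R^K$ lies in the closure of the range. We can therefore make $|g_l(y_j)-\delta_{lj}|$, and $|\dH g_l|$ outside $B_{1/2}$, as small as we wish. The same functions serve for all nearby configurations, and exact interpolation follows by inverting a matrix close to the identity. The set of configurations is compact, which gives $A_K$.
\end{proof}

We now fix a nondecreasing sequence of positive integers $\kappa_k\to\infty$, growing so slowly that
\begin{equation}\label{kappa}
\kappa_{2k}\le2\kappa_k,\qquad\text{and}\qquad K^2A_K\le\log k\quad\text{for }K=\kappa_k^{2Q}\text{ and all large }k.
\end{equation}

Our last tool says that a moderate number of linear conditions makes $Gf$ decay fast away from the support of $f$. We set $r_1=2^{-8}$.

\begin{lemma}\label{L:dim}
Let $x_0\in B_2$, $\vr=d(\cdot,x_0)$, $0<r\le r_1$ and $N\ge1$. Let $\cV$ be a finite-dimensional space of functions $v=Gf$, with $f=0$ outside $B(x_0,r)$. On a subspace of codimension at most $CN^{Q-1}$ one has
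\[
\sup_{1/4\le\vr\le1}\big(|v|+|Xv|\big)\le Cr^N\sup_{r\le\vr\le2r}|v|.
\]
\end{lemma}

\begin{proof}
Let $\cV_t$ be the space of restrictions of elements of $\cV$ to $\{\vr>t\}$, with the norm
\[
\|v\|_t^2=\int_{\vr>t}\big(|Xv|^2+\one_\Om|v|^2\big).
\]
Let $N'\ge N$, $2r\le t\le1/8$ and $h=t/N'$. By \eqref{energy},
\[
\|v\|_{t+3h}^2\le Ch^{-2}\int_{t+h\le\vr\le t+2h}|v|^2.
\]
Cover the domain of integration, with bounded overlap, by balls of radius $ch$ centred in it. They lie in $\{t<\vr<t+3h\}$, which has measure at most $Ct^{Q-1}h$. Their number is therefore at most an integer $D\le CN'^{\,Q-1}$ independent of $t$. If $v$ has mean zero on each ball and $c$ is small, the Poincar\'e inequality gives $\|v\|_{t+3h}\le\frac12\|v\|_t$.

The restriction map $\cV_t\to\cV_{t+3h}$ is thus a contraction with at most $D$ singular values above $1/2$. Hence its $2D$-th exterior power has norm at most $2^{-D}$. For $N'$ large we can compose $J\ge cN'\log(1/r)$ such maps between the radii $2r$ and $1/8$. The $2D$-th singular value of the composition is at most $2^{-J/2}$, and this is at most $r^N$ if $N'$ is a large constant times $N$. So $\|v\|_{1/8}\le r^N\|v\|_{2r}$ on a subspace of codimension less than $2D$. We conclude by \eqref{int}, since \eqref{energy} gives $\|v\|_{2r}\le C\sup_{r\le\vr\le2r}|v|$.
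\end{proof}

Whenever a point $x_0\in B_2$ has been fixed, $\zeta$ denotes a left translate of a fixed smooth cutoff, with $\zeta=1$ in $B(x_0,1/2)$ and support in $B(x_0,1)$. For $v=Gf$ as in Lemma \ref{L:dim},
\begin{equation}\label{cut}
|\cL(\zeta v)|\le|f|+C\sup_{1/4\le\vr\le1}\big(|v|+|Xv|\big).
\end{equation}

\section{Proof of Theorem \ref{T:three}}\label{S:three}

We begin with the only probabilistic estimate of the paper. We then use it to show that a solution has few points of steep descent. Finally, we show that a failure of Theorem \ref{T:three} would produce many such points.

Put $b_k=2^{-3Qk}a_k$. By \eqref{amp}, $\log(1/b_k)=O(k\kappa_k)$.

\begin{dfn}\label{D:E}
Let $\mu:\Om\to[0,1]$ be a Borel function, $p\ge1$ an integer and $\theta>0$. We denote by $E(\mu,p,\theta)$ the set of $\omega$ for which there exist a solution $u$ in $\Om$ with $|u|\le\mu$ and, for $1\le\alpha\le p$,
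\begin{itemize}
\item continuous functions $v_\alpha$, compactly supported in $\Om$, with $\dH v_\alpha\in L^\infty$,
\item integers $k_\alpha\ge1$ and balls $D_\alpha=B(x_\alpha,2^{1-k_\alpha})\subset\Om$,
\item numbers $\la_\alpha\ge\exp(-2^{k_\alpha})$,
\end{itemize}
such that for all $\alpha,\beta$:
\begin{itemize}
\item[(a)] $b_{k_\alpha}|u(x_\alpha)|\ge\la_\alpha$, and $|u-u(x_\alpha)|\le\frac14|u(x_\alpha)|$ in $D_\alpha$;
\item[(b)] $|\la_\beta v_\alpha-\delta_{\alpha\beta}|\le\frac1{8p}$ in $D_\beta$;
\item[(c)] $\int\mu\,|(\dH+V_\omega)v_\alpha|\le\theta$.
\end{itemize}
\end{dfn}

\begin{lemma}\label{L:prob}
$\mathbb P(E(\mu,p,\theta))\le(C\theta)^p$.
\end{lemma}

\begin{proof}
Choose $z_\alpha\in\Lambda_{k_\alpha}$ with $d(z_\alpha,x_\alpha)<2^{-k_\alpha}$. Write $\vf_\alpha$ and $\omega_\alpha$ for the bump and the random variable indexed by $(k_\alpha,z_\alpha)$. Then $\vf_\alpha$ is supported in $D_\alpha$. These indices are distinct: at a common point of $D_\alpha$ and $D_\beta$, with $\alpha\ne\beta$, condition (b) would give both $\la_\alpha\le\la_\beta/7$ and $\la_\beta\le\la_\alpha/7$.

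We split the event according to the list of triples $(k_\alpha,z_\alpha,\lfloor\log(1/\la_\alpha)\rfloor)$. Each piece is the projection of a Borel subset of a Polish space, so it is measurable for the completed probability. Let $\omega,\omega'$ lie in the same piece and differ only in the variables $\omega_\alpha$. We use primes for the objects attached to $\omega'$. Since $(\dH+V_{\omega'})u'=0$,
\[
\int u'\,(\dH+V_\omega)v_\alpha=\sum_\beta(\omega_\beta-\omega'_\beta)\,a_{k_\beta}\int\vf_\beta u'v_\alpha=\sum_\beta(\delta_{\alpha\beta}+e_{\alpha\beta})\,\xi_\beta,
\]
where
\[
\xi_\beta=(\omega_\beta-\omega_\beta')\,a_{k_\beta}\|\vf_\beta\|_1\frac{u'(x'_\beta)}{\la_\beta},\qquad|e_{\alpha\beta}|\le\frac{\delta_{\alpha\beta}}4+\frac5{32p}.
\]
Here we have used (a) for $\omega'$ and (b) for $\omega$. The left-hand side has modulus at most $\theta$, by (c) and $|u'|\le\mu$. Since $\sum_\beta|e_{\alpha\beta}|\le1/2$, we obtain $|\xi_\beta|\le2\theta$ for all $\beta$. Now $b_{k_\beta}|u'(x_\beta')|\ge\la_\beta'\ge\la_\beta/e$ and $\|\vf_\beta\|_1=c2^{-Qk_\beta}$. Therefore
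\[
|\omega_\beta-\omega'_\beta|\le C\theta\,2^{-2Qk_\beta}.
\]
By Fubini's theorem, the piece has probability at most $\prod_\beta C\theta2^{-2Qk_\beta}$. Since $\exp(-2^{k_\beta})\le\la_\beta\le1$, there are at most $C2^{(Q+1)k}$ triples with first entry $k$. Summing over all lists proves the lemma.
\end{proof}

In the next statement and in its proof we write
\[
\rho=2^{-k},\qquad K=\kappa_k^{2Q},\qquad T=k\kappa_k^2.
\]

\begin{prop}\label{P:cliff}
There is a constant $C_1$ such that, almost surely, the following holds for all large $k$. Let $u$ be a normalised solution, $x_0\in B_2$, and $\rho\le t\le r\le r_1/2$, with $t$ a power of $2$. Let $S$ be an integer with $k^{5/4}\le S\le2^k$. Then the set
\[
Z=\Big\{y\in B(x_0,r):\ \sup_{B(y,t)}|u|\le e^{-S-T},\ \ \sup_{B(y,8t)}|u|\ge e^{-S}\Big\}
\]
satisfies $|Z|\le C_1K^{-1}N^{Q-1}t^Q$, where $N=S/\log(1/r)$.
\end{prop}

\begin{proof}
Suppose that the bound fails for some large $k$. We show that $\omega$ belongs to one of a small number of the events of Definition \ref{D:E}.

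\medskip
\noindent\emph{Step 1: the points.} Let $y_1,\dots,y_n$ be a maximal $30t$-separated subset of $Z$. The balls $B^i=B(y_i,15t)$ are disjoint and lie in $B(x_0,16r)$. Hence
\begin{equation}\label{n}
30^{-Q}C_1K^{-1}N^{Q-1}\le n\le t^{-Q}.
\end{equation}
Since $N\ge k^{1/4}$, $Q\ge3$ and $K\le\log k$, we have $n\ge k^{1/4}$. So $t\le k^{-1/(4Q)}$, and \eqref{kappa} gives $A_K\le K^{-2}t^{-2}$.

By \eqref{max}, for $1\le l\le K$ the sphere with centre $y_i$ and radius $(9+2l/K)t$ contains a point where $|u|\ge e^{-S}/2\ge e^{-2S}$. We apply Lemma \ref{L:plateau} there, with $\tau=t/(2K)$. This yields points $x_{il}$ with $8t\le d(x_{il},y_i)\le12t$ and mutual distances at least $t/K$, such that
\begin{equation}\label{high}
|u(x_{il})|\ge\tfrac12e^{-S},\qquad|u-u(x_{il})|\le\tfrac14|u(x_{il})|\ \text{ in }B(x_{il},\rho^3).
\end{equation}

\medskip
\noindent\emph{Step 2: the test functions.} Translating and dilating Lemma \ref{L:runge}, we obtain $g_{il}\in C_0^\infty(B^i)$ with $g_{il}(x_{ij})=\delta_{lj}$. For $c=(c_{il})\in\mathbb C^{nK}$ put $g_c=\sum c_{il}g_{il}$. We denote by $|c|$ and $|c_i|$ the Euclidean norms of $c$ and of $(c_{il})_l$. Write $-\cL g_c=f_c+\psi_c$, where $f_c$ vanishes outside $Y=\bigcup_iB(y_i,t/2)$ and $\psi_c$ vanishes in $Y$. Then
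\begin{equation}\label{fc}
\|f_c\|_\infty\le A_KK^{1/2}t^{-2}|c|,\qquad|\psi_c|\le2K^{-3/2}t^{-2}|c_i|\ \text{ in }B^i.
\end{equation}
Let $v_c=Gf_c$ and $w_c=G\psi_c$, so that $v_c=g_c-w_c$.

We impose on $c$ the $n$ conditions $\int_{B^i}w_c=0$. With $B^*=\bigcup_iB^i$, the Poincar\'e inequality and \eqref{energy} give
\[
\|w_c\|^2_{L^2(B^*)}\le Ct^2\|Xw_c\|_2^2\le Ct^2\|\psi_c\|_2\|w_c\|_{L^2(B^*)}.
\]
Thus $t^{-Q}\|w_c\|_{L^2(B^*)}^2\le CK^{-3}|c|^2$. Applying \eqref{int} in the balls $B(x_{il},2t)\subset B^i$, we find $\sum_{i,l}|w_c(x_{il})|^2\le CK^{-2}|c|^2\le|c|^2/4$. Since $g_c(x_{il})=c_{il}$,
\begin{equation}\label{lower}
\sum_{i,l}|v_c(x_{il})|^2\ge\tfrac14|c|^2.
\end{equation}

Next we apply Lemma \ref{L:dim}, with $2r$ and $4N$ in place of $r$ and $N$. By \eqref{n}, this costs at most $nK/4$ further conditions if $C_1$ is large. As $(2r)^{4N}\le e^{-2S}$, from \eqref{cut} and \eqref{green} we obtain
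\begin{equation}\label{err}
|\cL(\zeta v_c)|\le\big(\one_Y+Ce^{-2S}\big)\|f_c\|_\infty.
\end{equation}
The space of those $c$ which satisfy all the conditions has dimension $p$, with $n\le nK/2\le p\le nK$.

By \eqref{lower} and Lemma \ref{L:auer}, applied on the finite set $\{x_{il}\}$, we can select $p$ of these points, say $x_\alpha$, and functions $v_\alpha=Gf_\alpha$ from our space, such that $v_\alpha(x_\beta)=\delta_{\alpha\beta}$ and $|v_\alpha(x_{il})|\le1$. By \eqref{lower} the corresponding vectors satisfy $|c|\le2\sqrt{nK}$. Then \eqref{n} and \eqref{fc} give $\|f_\alpha\|_\infty\le\rho^{-2Q}$.

\medskip
\noindent\emph{Step 3: the probability.} Choose $z_i\in\Lambda_{k+2}$ with $d(z_i,y_i)<\rho/4$. Let $\mu=e^{-S-T}$ on $\bigcup_iB(z_i,3t/4)$, a set which contains $Y$, and let $\mu=1$ elsewhere. Then $|u|\le\mu$. We check Definition \ref{D:E} with
\[
k_\alpha=5Qk,\qquad\la_\alpha=\la:=\tfrac12b_{5Qk}e^{-S},
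\]
and with the functions $\la^{-1}\zeta v_\alpha$. By \eqref{kappa}, $\log(1/b_{5Qk})=O(k\kappa_k)=o(T)$, and $T\le S$. In particular $\la\ge\exp(-2^{5Qk})$. Condition (a) follows from \eqref{high}. By \eqref{green}, $|v_\alpha-\delta_{\alpha\beta}|\le C\rho^{3Q}$ in $D_\beta$, and this gives (b) since $p\le K\rho^{-Q}$. By \eqref{err}, the integral in (c) is at most
\[
C\la^{-1}\rho^{-2Q}\big(e^{-S-T}+e^{-2S}\big)\le e^{-T/2}.
\]
Hence $\omega\in E(\mu,p,e^{-T/2})$.

The function $\mu$ is determined by $t$, $S$ and at most $p$ points of $\Lambda_{k+2}\cap\Om$. For given $k$ and $p$ there are thus at most $2^{3Qkp}$ choices. By Lemma \ref{L:prob}, the union of all these events has probability at most
\[
\sum_{p\ge1}\big(C2^{3Qk}e^{-T/2}\big)^p\le2^{-k}
\]
for large $k$. The Borel--Cantelli lemma completes the proof.
\end{proof}

The next lemma is purely geometric. It will be applied to the superlevel sets of $|u|$.

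\begin{lemma}\label{L:geo}
There is a constant $C_2$ with the following property. Let $1\le i_0<i_1$, let $H_{i_0}\subset\dots\subset H_{i_1}$ be compact sets, and put $d_i=\operatorname{dist}(\cdot,H_i)$. Suppose that $H_{i_0}$ meets every sphere with centre $x_0$ and radius in $[r,2r]$, and that $H_{i_1}\cap B(x_0,r/2)=\emptyset$. Suppose also that
\[
0<\rho\le r\,i_1^{-6Q},\qquad\min(i_0,i_1-i_0)\ge C_2\log(r/\rho),
\]
and that for $i_0<i\le i_1$ and $t=\rho,2\rho,4\rho,\dots$ the sets
\[
Z_{i,t}=\{y\in B(x_0,6r):\ t\le d_i(y)\le d_{i-1}(y)\le8t\}
\]
satisfy $|Z_{i,t}|\le\Theta\,i^{Q-1}t^Q$. Then $\ell=\log(i_1/i_0)$ satisfies $\ell^{Q-1}\le C\Theta$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $r=1$. We work in $B_6$, where $d_{i_0}\le7$. Let $\chi$ be the continuous function equal to $0$ on $(-\infty,1/4]$, to $1$ on $[1/2,\infty)$, and affine in between. Define the Lipschitz functions
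\[
f_i=\chi\Big(\frac{d_i-\rho}{d_{i-1}}\Big),\qquad F=\sum_{i_0<i\le i_1}f_i,\qquad\Psi=\log\Big(1+\frac F{i_0}\Big),
\]
with $f_i=0$ where $d_i\le\rho$. At any point,
\begin{equation}\label{drop}
f_j<1\ \text{ and }\ d_{j-1}>8\rho\quad\Longrightarrow\quad d_j\le\tfrac58d_{j-1}.
\end{equation}
Since $d_j$ is nonincreasing in $j$, the hypothesis of \eqref{drop} holds for at most $C\log(1/\rho)$ indices. If $C_2$ is large, this number is at most $\frac12\min(i_0,i_1-i_0)$. We now estimate $\int_{B_6}|X\Psi|^q$, with $q=Q-\frac12$, from both sides.

In $B_{1/4}$ all the $d_j$ exceed $8\rho$. Hence $F\ge(i_1-i_0)/2$ there, and $\Psi\ge\ell/2$ by concavity of the logarithm. On $H_{i_0}$ we have $\Psi=0$. For $x\in H_{i_0}$ with $1\le|x|\le2$, the Poincar\'e inequality and a telescoping sum give
\[
\ell\le C\sum_{\sigma=4,2,1,\frac12,\dots}\sigma^{1-Q/q}\,\|X\Psi\|_{L^q(B(x,\sigma))}.
\]
Since $q>Q-1$, the series $\sum\sigma^{1-(Q-1)/q}$ converges. So $\int_{B(x,\sigma)}|X\Psi|^q\ge c\,\ell^q\sigma$ for some $\sigma\le4$. Select disjoint balls of this kind whose five-fold dilates cover all such $x$. The dilates meet every sphere of radius in $[1,2]$, so the radii of the selected balls add up to at least $1/10$. Therefore
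\begin{equation}\label{cap}
\int_{B_6}|X\Psi|^q\ge c\,\ell^q.
\end{equation}

For the upper bound, call an index $i$ \emph{active} at $y$ if $0<f_i(y)<1$. Almost everywhere, $|Xf_i|\le6/d_i$ if $i$ is active, and $Xf_i=0$ otherwise. An active index satisfies $d_i>\rho$ and $d_{i-1}<4d_i$. It follows that $y\in Z_{i,t}$ for the value of $t$ with $t\le d_i<2t$.

Let $Z_*=\bigcup_iZ_{i,\rho}$. On this set we use $|X\Psi|\le6i_1/\rho$ and $|Z_*|\le\Theta i_1^Q\rho^Q$. As $\ell\ge1/i_1$,
\[
\int_{Z_*}|X\Psi|^q\le C\Theta\,i_1^{2Q}\rho^{1/2}\le C\Theta\,\ell^{1/2}.
\]
Now let $y\notin Z_*$, and let $i$ be the largest active index at $y$. Then $d_{i-1}>8\rho$, so \eqref{drop} applies to every $j\le i$ with $f_j<1$. This has two consequences. First, $i_0+F\ge i-i_0/2\ge i/2$. Second, $d_j$ decreases geometrically along the active indices, so that $|XF|\le C/d_i$. Hence $|X\Psi|\le C/(i\,d_i)$, and for $\la>0$
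\[
\big|\{|X\Psi|>\la\}\setminus Z_*\big|\le\sum_i\ \sum_{t\le C/(i\la)}|Z_{i,t}|\le C\Theta\la^{-Q}\sum_{i_0<i\le i_1}\frac1i\le C\Theta\,\ell\,\la^{-Q}.
\]
Since $q<Q$, these bounds and \eqref{cap} give $\ell^q\le C(\Theta\ell)^{q/Q}+C\Theta\ell^{1/2}$. Whichever term on the right is the larger, we obtain $\ell^{Q-1}\le C\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:three}]
Fix $\omega$ as in Proposition \ref{P:cliff}. Suppose that the implication fails at $x_0\in B_2$, for some $r$ which is small in terms of $\omega$ and $\ve$. Put
\[
s=\log(1/r),\qquad\ell_0=\log(S'/S)=\ve\big(1+s^{-1}\log S\big),
\]
and note that $S'\le S^2$. Let $k$ be the least integer with $\rho=2^{-k}\le rS^{-12Q}$. Then
\[
s\le k\le C(s+\log S)\le CS^{2/3}.
\]
Thus $k$ is large, $k/s\le C\ell_0/\ve$, $S\ge k^{5/4}$ and $T=k\kappa_k^2\le S^{3/4}$. Define
\[
H_i=\{x\in\overline B_3:\ |u(x)|\ge e^{-iT}\},\qquad i_0=\lceil S/T\rceil,\qquad i_1=\lfloor(S'-1)/T\rfloor.
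\]

By \eqref{max}, $H_{i_0}$ meets every sphere with centre $x_0$ and radius in $[r,2r]$. By assumption, $H_{i_1}$ misses $B(x_0,r/2)$. We have $i_0\ge S^{1/4}$, $i_1\le S^2$ and $\ell=\log(i_1/i_0)\ge\ell_0/2\ge\ve/2$, while $\log(r/\rho)\le C\log S$. The numerical hypotheses of Lemma \ref{L:geo} are therefore satisfied.

The set $Z_{i,t}$ is empty for $t>7r$. For $t\le7r$ it is contained in the set $Z$ of Proposition \ref{P:cliff}, with $7r$ in place of $r$ and $(i-1)T\in[k^{5/4},2^k]$ in place of $S$. So Lemma \ref{L:geo} applies with
\[
\Theta=C\kappa_k^{-2Q}(T/s)^{Q-1}\le C\kappa_k^{-2}(\ell_0/\ve)^{Q-1}.
\]
Its conclusion gives $\kappa_k^2\le C\ve^{1-Q}$, which is false for small $r$.
\end{proof}

\section{Quantitative uniqueness}\label{S:qu}

For a normalised solution $u$ we set
\[
M(x,r)=1-\log\sup_{B(x,r)}|u|\ \in[1,\infty].
\]
In this notation, Theorem \ref{T:three} says that $M(x,r)\le S$ implies $M(x,r/2)\le S'$. We first deduce an upper bound for $M$.

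\begin{prop}\label{P:growth}
Fix $\omega$ as in Theorem \ref{T:three}, and let $u$ be a normalised solution with $u\not\equiv0$ in $B_2$. For every $\ve>0$ there is $C=C(\omega,u,\ve)$ such that
\[
M(x,r')\le C\Big(\frac r{r'}\Big)^{\ve}\Big(M(x,r)+\log^{3/2}\frac1r\Big),\qquad x\in B_{3/2},\quad0<r'\le r\le1.
\]
\end{prop}

\begin{proof}
If $u$ vanishes near $x\in B_2$, repeated use of Theorem \ref{T:three} shows that it vanishes in $B(x,r_0)$. Since $B_2$ is connected, $u$ vanishes near no point of $B_2$. By compactness, $M(\cdot,r)$ is then bounded on $B_{3/2}$ for each $r$. So it suffices to consider small $r$.

Apply Theorem \ref{T:three} with $\ve=1/10$ at the radii $2^{-j}$, $j\ge j_0$, starting from a large $j_0$ and a large value of $S$. The condition $S\ge\log^{3/2}(1/r)$ is preserved at each step. We obtain $\log M(x,2^{-j})\le\Sigma_j$ for $x\in B_{3/2}$, where
\[
\Sigma_{j+1}\le\Big(1+\frac1{5j}\Big)\Sigma_j+\frac1{10}.
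\]
By induction, $\Sigma_j\le j/5+C\sqrt j$. Hence $M(x,r)\le1/r$ for all small $r$.

Now let $\ve\le1/10$, let $r$ be small, and put $S=\max\{M(x,r),\log^{3/2}(1/r)\}$. Then $\log^{3/2}(1/r)\le S\le1/r$, and Theorem \ref{T:three} gives $M(x,r/2)\le e^{2\ve}S$. The pair $(r/2,e^{2\ve}S)$ satisfies the same two constraints as $(r,S)$. Therefore $M(x,2^{-n}r)\le e^{2\ve n}S$ for all $n$. Since $\ve$ is arbitrary, the proposition follows.
\end{proof}

The rest of this section is deterministic. It shows that a zero of infinite order forces a definite rate of decay, and it constructs the multipoles. We write $C_N$ for any quantity of the form $(2N)^{CN}$.

\begin{lemma}\label{L:taylor}
Let $h$ be harmonic in $B_1$ with $|h|\le1$, and let $P_l$ be the part of its Taylor series at $0$ which is homogeneous of degree $l$. Then $P_l$ is harmonic, and in $B_1$
\[
|P_l(x)|\le C_N|x|^l\quad(l<N),\qquad\Big|h(x)-\sum_{l<N}P_l(x)\Big|\le C_N|x|^N.
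\]
\end{lemma}

\begin{proof}
The $P_l$ are harmonic because $\dH$ is homogeneous. Let $(Y_j)$ be a basis of right-invariant vector fields. They commute with $\dH$, and in $B_1$ they are combinations of left-invariant fields with bounded coefficients. By hypoellipticity and scaling, $|Y_jg(x)|\le Ct^{-Q}\sup_{B(x,t)}|g|$ whenever $g$ is harmonic in $B(x,t)\subset B_1$. Iterating with $t=1/(2N)$, we find $|Y_{j_1}\cdots Y_{j_l}h|\le C_N$ on $\overline B_{1/2}$ for $l\le N$.

Fix $x$ with $|x|=1/2$. We have $\frac d{d\la}g(\delta_\la x)=\sum_jq_j(\la)(Y_jg)(\delta_\la x)$, where the $q_j$ are polynomials of bounded degree with bounded coefficients. The $l$-th derivative of $\la\mapsto h(\delta_\la x)$ is thus a combination of the derivatives above, with polynomial coefficients of degree at most $Cl$. Each differentiation multiplies the sum of the moduli of all the coefficients by at most $CN$. So the derivatives of order at most $N$ are bounded by $C_N$ on $[0,1]$. Taylor's formula in $\la$ gives the bound on $P_l$, and the remainder estimate in $\overline B_{1/2}$. For $|x|>1/2$ the remainder estimate follows from the bounds on $h$ and $P_l$.
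\end{proof}

\begin{prop}\label{P:flat}
There is a constant $C_3$ such that, with $R_N=(2N)^{-C_3N}$, the following holds for every $x_0\in B_1$.
\begin{itemize}
\item[(1)] If a normalised solution vanishes to infinite order at $x_0$, then $M(x_0,e^{-s})\ge cs^2/\log^2s$ for all large $s$.
\item[(2)] If $N\ge Q$, $R\le R_N$ and $r\le R/4$, there is an $N$-dimensional space of bounded functions $f$, vanishing outside $B(x_0,r)$, on which
\[
\|f\|_\infty\le r^{-3N}\sup_{R/2\le d(\cdot,x_0)\le R}|Gf|.
\]
\end{itemize}
\end{prop}

\begin{proof}
We translate $x_0$ to the origin. Let $\Gamma_N(x,y)$ be $\Gamma(y^{-1}x)$ minus the terms of degree less than $N$ of its Taylor series at $x=0$. We apply Lemma \ref{L:taylor} in $B_{|y|/2}$, and use the homogeneity of these terms when $|y|\le2|x|$. This gives
\[
|\Gamma_N(x,y)|\le C_N|x|^N|y|^{2-Q-N}+\Gamma(y^{-1}x)\one_{\{|y|\le2|x|\}}.
\]
For $R\le1$ put $\|g\|_{(N)}=\sup_{B_R}|x|^{-N}|g|$ and $\cI_Ng(x)=\int_{B_R}\Gamma_N(x,y)g(y)\,dy$. If $\|g\|_{(N-1)}$ is finite, then
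\begin{equation}\label{I}
-\dH\cI_Ng=g\ \text{ in }B_R,\qquad\|\cI_Ng\|_{(N)}\le C_NR\,\|g\|_{(N-1)}.
\end{equation}
We choose $C_3$ so large that $C_NR_N\le1/4$ for each of the finitely many quantities $C_N$ in this proof.

(1) Let $R=R_N$ and $A=\|u\|_{(N)}$, which is finite. The function $h=u-\cI_N(Vu)$ is harmonic in $B_R$. It is $O(|x|^N)$ at the origin, and $|h|\le1+C_NR^{N+1}A$. By Lemma \ref{L:taylor}, $\|h\|_{(N)}\le C_NR^{-N}\sup|h|$. Hence $A\le C_NR^{-N}+C_NRA$, and so $A\le R_N^{-2N}$. Given $r=e^{-s}$ with $s$ large, take $N=\lfloor s/\log^2s\rfloor$. Then $r\le R_N^4$, and consequently $|u|\le r^{N/2}$ in $B_r$.

(2) For $0\le l<N$ the polynomial $p_l=(x_1+\sqrt{-1}\,x_2)^l$ is harmonic, and $|p_l|\le|x|^l$. By \eqref{I} and the contraction principle, the equation $w_l=p_l+\cI_{l+1}(Vw_l)$ has a solution with $\|w_l\|_{(l)}\le2$. It satisfies $\cL w_l=0$ and $|w_l-p_l|\le|x|^{l+1}$ in $B_R$.

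Fix a Euclidean ball $\mathcal B\subset B_1$ centred at $0$. The $p_l$ are orthogonal in $L^2(\mathcal B)$. Let
\[
f_l=r^{-Q}\,\|p_l\|_{L^2(\mathcal B)}^{-2}\,(\overline{p_l}\,\one_{\mathcal B})\circ\delta_{1/r}.
\]
Then $|f_l|\le C_Nr^{-Q}$ and $\big|r^{-l}\int f_jw_l-\delta_{jl}\big|\le C_Nr$. Given $f=\sum c_jf_j$, choose $l$ with $|c_l|$ maximal. We obtain
\[
\|f\|_\infty\le C_Nr^{-Q}|c_l|\le C_Nr^{-Q-N}\Big|\int fw_l\Big|.
\]
Let $\chi$ be a dilate of a fixed smooth cutoff, equal to $1$ in $B_{R/2}$ and supported in $B_{3R/4}$. Then $\int fw_l=-\int Gf\,\cL(\chi w_l)$. By \eqref{int}, this is at most $C\sup_{R/2\le|x|\le R}|Gf|$ in modulus. Since $C_Nr^{-Q-N}\le r^{-3N}$, the proof is complete.
\end{proof}

\section{Strong unique continuation for random potentials}\label{S:sucp}

The heart of Theorem \ref{T:main} is the following local statement, in which the hypothesis of Theorem \ref{T:three} is still in force.

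\begin{prop}\label{P:local}
Almost surely, every normalised solution which vanishes to infinite order at some point of $B_1$ vanishes identically in $B_2$.
\end{prop}

\begin{proof}
Put $\eta=1/(10Q)$, $\gamma=\eta/8$ and $p_j=\lfloor j^{1-2\eta}\rfloor$. For $z\in\Lambda_{j+3}\cap B_2$ and an integer $0\le h\le2^j$, let $\mu_{j,z,h}$ equal $e^{-h}$ in $B(z,2^{-j-2})$ and $1$ elsewhere. Let
\[
E_j=\bigcup_{z,h}E\big(\mu_{j,z,h},\,p_j,\,\exp(-j^{3\eta})\big).
\]
By Lemma \ref{L:prob}, $\mathbb P(E_j)\le C2^{(Q+1)j}\exp(-cj^{1+\eta})$ for large $j$. Thus almost every $\omega$ lies in only finitely many $E_j$. Fix such an $\omega$, for which Theorem \ref{T:three} also holds.

Suppose that a normalised solution $u$ vanishes to infinite order at $x_0\in B_1$, but not identically in $B_2$. We shall show that $\omega\in E_j$ for infinitely many $j$, a contradiction. From now on constants may depend on $\omega$ and $u$, but not on $j$.

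\medskip
\noindent\emph{Step 1: the profile of $u$.} Let $\vr=d(\cdot,x_0)$ and $M_j=M(x_0,2^{-j})$. By Propositions \ref{P:flat} and \ref{P:growth}, for large $j$
\begin{equation}\label{Mj}
c\,\frac{j^2}{\log^2j}\le M_j\le2^j,\qquad M_j\le M_{j+1}\le CM_j.
\end{equation}
For $0<\vr(x)\le1$ let $\cM(x)$ be the value at $\log_2(1/\vr(x))$ of the piecewise affine interpolation of the sequence $(M_j)$. Then $\cM\ge1$, $\cM\ge c\log^{3/2}(1/\vr)$, and $\log\cM$ is a Lipschitz function of $\log\vr$.

If $0<\vr(x)\le1/4$, then $B(x,3\vr(x))\supset B(x_0,2\vr(x))$, and so $M(x,3\vr(x))\le\cM(x)$. Proposition \ref{P:growth} with $\ve=\gamma/6$ now gives
\begin{equation}\label{rel}
M\big(x,\vr(x)/L\big)\le CL^{\gamma/6}\cM(x),\qquad L\ge1.
\end{equation}

We claim that for infinitely many $j$
\begin{equation}\label{gap}
M_i\le M_j^{1-\eta/2},\qquad\text{where }i=\lfloor j^{1-\eta}\rfloor.
\end{equation}
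Otherwise $q_j=\log M_j/\log j$ would satisfy $q_j\le\frac{1-\eta}{1-\eta/2}\,q_i$ for all large $j$. By iteration $q_j\to0$, which contradicts \eqref{Mj}. Fix a large $j$ satisfying \eqref{gap}, and set
\[
p=p_j,\qquad R=2^{-i},\qquad r=2^{-j-3},\qquad\Phi=j^\gamma\cM^{1+\gamma},\qquad\|v\|_*=\max_{r\le\vr\le1}e^{-\Phi}|v|.
\]

\medskip
\noindent\emph{Step 2: the test functions.} Since $p\log p=o(i)$, we have $R\le R_{2p}$. Take the space of Proposition \ref{P:flat}(2), with $N=2p$, and write $v=Gf$. By \eqref{Mj} and \eqref{gap}, $\Phi\le CM_j^{1-\eta/4}$ on $\{R/2\le\vr\le R\}$. Also $3N\log(1/r)\le Cj^{2-2\eta}=o(M_j)$. Therefore
\begin{equation}\label{inner}
\|f\|_\infty\le e^{M_j/2}\|v\|_*.
\end{equation}

Next we apply Lemma \ref{L:dim}, with radius $r_1$ and with $cp^{1/(Q-1)}$ in place of $N$, where $c$ is so small that the codimension is at most $p$. Note that $p^{1/(Q-1)}\ge j^{10\eta}$, and that $\Phi\le Cj^\gamma$ on $\{r_1\le\vr\le2r_1\}$. We obtain a $p$-dimensional space $\cV$ of functions $v$ which satisfy \eqref{inner} and
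\begin{equation}\label{outer}
\sup_{1/4\le\vr\le1}\big(|v|+|Xv|\big)\le\exp(-j^{9\eta})\,\|v\|_*.
\end{equation}

By Lemma \ref{L:auer}, applied to $e^{-\Phi}\cV$ on $\{r\le\vr\le1\}$, there are points $\xi_1,\dots,\xi_p$ and functions $v_1,\dots,v_p\in\cV$ with
\[
\|v_\alpha\|_*=1,\qquad\la_\beta v_\alpha(\xi_\beta)=\delta_{\alpha\beta},\qquad\text{where }\la_\beta=e^{-\Phi(\xi_\beta)}.
\]
On $\{r\le\vr\le4r\}$ we have $\Phi\ge M_j$, so $e^{-\Phi}|v_\alpha|<1$ there by \eqref{inner} and \eqref{green}. By \eqref{outer}, the same is true on $\{1/4\le\vr\le1\}$. Hence $4r<\vr(\xi_\beta)<1/4$ for every $\beta$.

\medskip
\noindent\emph{Step 3: conditions (a) and (b).} Fix $\beta$. In this step $\tau=\vr(\xi_\beta)$, and $\Phi$, $\cM$ stand for their values at $\xi_\beta$. Put $L=j^2\Phi\le(j\cM)^3$. By \eqref{rel},
\[
M(\xi_\beta,\tau/L)\le C(j\cM)^{\gamma/2}\cM\le\Phi/2.
\]
Lemma \ref{L:plateau} then provides $x_\beta\in B(\xi_\beta,2\tau/L)$ with $|u(x_\beta)|\ge e^{-\Phi/2}$, such that $|u-u(x_\beta)|\le\frac14|u(x_\beta)|$ in $B(x_\beta,c_1\tau/(L\Phi))$. Let $k_\beta$ be the least integer with $2^{1-k_\beta}\le c_1\tau/(L\Phi)$, and let $D_\beta=B(x_\beta,2^{1-k_\beta})$.

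We have $2^{k_\beta}\ge\Phi$, that is, $\la_\beta\ge\exp(-2^{k_\beta})$. Since $\log(1/\tau)\le C\cM$, we also have $k_\beta\le C\cM\log j$. As $\kappa_k\le\log k$ for large $k$,
\[
\log(1/b_{k_\beta})\le C\cM\log j\,\log(j\cM)\le\Phi/2.
\]
Thus $b_{k_\beta}|u(x_\beta)|\ge\la_\beta$, and (a) holds.

The logarithm of the weight is a Lipschitz function of $\log\vr$, uniformly in $j$. So the weight differs from its value at $\xi_\beta$ by at most $C$ in $B(\xi_\beta,\tau/\Phi)$. This ball lies in $\{r<\vr<1/2\}$. In it we therefore have $\cL v_\alpha=0$, $\zeta=1$ and $\la_\beta|v_\alpha|\le C$. Since $D_\beta\subset B(\xi_\beta,3\tau/L)$, the gradient bound \eqref{int} gives
\[
|\la_\beta\zeta v_\alpha-\delta_{\alpha\beta}|\le C\Phi/L=Cj^{-2}\le\frac1{8p}\qquad\text{in }D_\beta.
\]
This is (b) for the functions $\zeta v_\alpha$.

\medskip
\noindent\emph{Step 4: condition (c).} Choose $z\in\Lambda_{j+3}$ with $d(z,x_0)<r$, let $h=\lfloor M_j\rfloor-1$, and put $\mu=\mu_{j,z,h}$. We have $B(x_0,r)\subset B(z,2r)\subset B(x_0,2^{-j})$. Hence $|u|\le\mu$, and $\mu=e^{-h}$ in $B(x_0,r)$. By \eqref{cut}, \eqref{inner} and \eqref{outer},
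\[
\int\mu\,|\cL(\zeta v_\alpha)|\le e^{2-M_j/2}+C\exp(-j^{9\eta})\le\exp(-j^{3\eta}).
\]
We conclude that $\omega\in E_j$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Consider the balls $B=B(x_*,2^{-k_*})$, with $x_*$ in a countable dense set and $k_*\ge0$ so large that
\[
4^{-k_*}\Big(\|V_0\|_{L^\infty(4B)}+\sum a_k\Big)\le c_0.
\]
A translation and a dilation take $4B$ to $\Om$, and multiply the potential by $4^{-k_*}$. The terms of \eqref{W} with $k>k_*$ become a series of the same form, whose amplitudes satisfy \eqref{amp} because $\kappa_{2k}\le2\kappa_k$. The terms with $k\le k_*$ are added to $V_0$. Their randomness is harmless, since in Lemma \ref{L:prob} all variables other than the $\omega_\alpha$ are frozen. Hence, almost surely, Proposition \ref{P:local} holds in all these balls at once.

Let $u$ be a solution in a connected open set $U$, and let $\mathcal Z$ be the set of its zeros of infinite order. Any $x\in U\cap\overline{\mathcal Z}$ lies in a ball $B$ of our family with $4B\Subset U$. This ball meets $\mathcal Z$, so $u=0$ in $2B$. Thus $\mathcal Z$ is open and closed in $U$, and the sucp follows.

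We deduce \eqref{doub} by a standard comparison of three scales. Suppose that $u\not\equiv0$, and let $A(x,r)=\sup_{B(x,r)}|u|$, for $x$ near $F$ and $r$ small. In $B(x,r)$, the function $u$ differs from a harmonic function by at most $Cr^2A(x,r)$, where $C$ now depends on a local bound for $V_\omega$. By Lemma \ref{L:taylor} there is a polynomial $P$ of homogeneous degree less than $N$ such that
\[
|u-P|\le C(N)(\tau^N+r^2)A(x,r)\quad\text{in }B(x,\tau r),\qquad0<\tau\le1.
\]
For such polynomials and $0<\vartheta<1$, one has $\sup_{B(x,\vartheta r)}|P|\le C(N)\vartheta^{1-N}\sup_{B(x,\vartheta^2r)}|P|$. If $r\le\vartheta^N$, we obtain
\[
A(x,\vartheta r)\le C(N)\big(\vartheta^{1-N}A(x,\vartheta^2r)+\vartheta^NA(x,r)\big).
\]
Fix $\vartheta=\vartheta(N)$ small. It follows that the inequality
\begin{equation}\label{prop}
A(x,\vartheta r)>\vartheta^{N-1/2}A(x,r),
\end{equation}
once true for one such $r$, is true for $\vartheta r,\vartheta^2r,\dots$ as well.

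Since $u$ does not vanish to infinite order at $x$, \eqref{prop} holds for some $N$ and some such $r$. By continuity it also holds for all nearby centres. A finite covering of $F$ now gives $A(x,2r)\le CA(x,r)$ for $x\in F$ and small $r$. Together with \eqref{int}, this proves \eqref{doub}. The same two estimates show that, for $x\in F$, every small ball $B(x,r)$ contains a ball of radius $cr$ on which $u$ has no zeros. The zero set therefore has no points of density, and so it has measure zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:gen}]
Let $\mathcal N$ be the set of smooth potentials without the sucp. Let $U$ be a connected finite union of rational Euclidean balls, $F\subset U$ a finite union of closed rational balls, and $n\ge1$. Denote by $\mathcal N(U,F,n)$ the set of $V$ for which \eqref{eq} has a solution in $U$ with $|u|\le1$ and $\max_F|u|\ge1/n$, all of whose derivatives vanish at some point of $F$. Then $\mathcal N$ is the union of these countably many sets. Each of them is closed, because by the subelliptic estimates of \cite{H} such solutions are precompact in $C^\infty(U)$ when the potentials converge in $C^\infty$.

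Take $a_k=\epsilon e^{-k\kappa_k}$. The law of $W_\omega$ is compactly supported in $C^\infty(\bG)$, and by Theorem \ref{T:main} it vanishes on every translate of $\mathcal N$. So $\mathcal N$ is shy. Letting $\epsilon\to0$, we see that the complement of $\mathcal N$ is dense. Each $\mathcal N(U,F,n)$ is thus nowhere dense, and $\mathcal N$ is meagre.
\end{proof}

\end{document}
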